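# Deterministic higher-order patterns and their unification: a permissive nominal decision procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic higher-order patterns generalise Miller's patterns by allowing unknowns to take compound arguments. Matching remains unambiguous, but a unification problem may need infinitely many unifiers. Niederhauser and Middeldorp left open whether unifiability is decidable.

We prove that it is decidable, at all simple types. We also compute a finite description of a complete set of unifiers, as finitely many families indexed by the solutions of Presburger formulas.

The method comes from the permissive nominal terms of Dowek, Gabbay and Mulligan. We keep their division of the atoms into two infinite halves, and generalise their suspended permutations to finitely presented partial injections on terms.

The result is sharp: deleting any one of the four conditions that define deterministic patterns makes unifiability undecidable.

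## 1 Introduction

### 1.1 About patterns and deterministic patterns

Proof assistants, logic programming languages and higher-order rewrite systems all solve equations between λ-terms. This is undecidable already at second order [8], so one restricts the arguments to which an unknown may be applied.

In a *Miller pattern* [13] the arguments are distinct bound variables. In a *deterministic higher-order pattern*, introduced by Yokoyama, Hu and Takeichi [21], they may be compound terms. Roughly, each argument must mention a bound variable, and none may occur inside another (Definition 5.1). A matching problem then has at most one solution, which makes these terms suitable as left-hand sides of rewrite rules [15].

Unification behaves less well. For example:

| Class | Problem | Unifiers |
|---|---|---|
| Miller | $\lambda xy.F\,x\,y\overset?=\lambda xy.f(G\,y)$ | one most general unifier |
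| Deterministic | $\lambda x.F(f\,x)\overset?=\lambda x.f(F\,x)$ | $F:=\lambda z.f^n z$ for every $n$ |
| Deterministic | $\lambda x.F(h\,x\,x)\overset?=\lambda x.h(F\,x)(F\,x)$ | complete binary trees of every depth |

Libal and Miller [12] recover most general unifiers with an extra, global restriction, which compares the arguments of different occurrences of unknowns. Niederhauser and Middeldorp [14] drop that restriction and give a sound and complete unification procedure. They show that minimal complete sets of unifiers can be infinite, and leave decidability as an open question. We answer it.

Our starting point is the work of Dowek, Gabbay and Mulligan on *permissive nominal terms* [2]. There a Miller pattern $F\,a_1\dots a_m$ corresponds to a permutation suspended on an unknown, $\pi\cdot X$. Atoms come in two infinite halves, and terms draw their free atoms from infinite, co-infinite *permission sets*. We depart from that setting in two ways.

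### 1.2 Difference 1: about recodings

Applying an unknown to compound arguments is not a permutation of atoms, but it is still an injective operation on terms. We close these operations under inverse and composition, and call the resulting partial injections *recodings*.

The two halves of the atoms keep recodings finite. A recoding is given by a finite table over the half $\mathbb A^>$, and it fixes every atom of the half $\mathbb A^<$. We name the binders of a solution from $\mathbb A^<$, so one table describes the action beneath any number of binders. The half $\mathbb A^>$ supplies a new atom whenever a table must be extended.

### 1.3 Difference 2: about the occurs check

In nominal unification, an unknown cannot equal a compound term that contains it. Here it can, because recodings change size.

We show that such an equation still determines the unknown, up to finitely many choices and one natural number. The number counts how often a recoding is iterated on an entry of a table. So the occurs check becomes a rule that eliminates an unknown in favour of a numerical parameter.

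### 1.4 Deterministic patterns in this paper

We prove the following.

- Unifiability of deterministic higher-order patterns is decidable, with no bound on the order of types (Theorem 5.5).
- A complete set of unifiers has a computable finite description (Theorems 4.10 and 5.5).
- Unifiability is NP-hard (Corollary 5.6).
- Each of the four defining conditions is needed for decidability (Theorem 6.1).

### 1.5 Map of the paper

Section 2 introduces recodings. Section 3 studies terms that depend on numerical parameters. Section 4 gives the algorithm, and Section 5 transfers it to λ-terms. Section 6 contains the undecidability results, and Section 7 discusses related and future work. Routine proofs are in Appendix A.

## 2 Permissive terms and recodings

We define recodings (Definition 2.3) and show that, like permutations, they can be inverted, composed and moved under a binder (Lemmas 2.5 and 2.6).

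**Definition 2.1.** Fix the following data, all effectively presented.

- A set of **sorts** $\alpha,\beta,\dots$, some of which are **atom sorts**. For each atom sort $\alpha$ and sort $\beta$ there is a sort $[\alpha]\beta$, which determines $\alpha$ and $\beta$.
- Disjoint sets $\mathbb A^<$ and $\mathbb A^>$ of **atoms**, each with infinitely many atoms of every atom sort. Atoms of $\mathbb A^<$ are **inert** and atoms of $\mathbb A^>$ are **active**.
- **Term-formers** $\mathsf f$, infinitely many for each list of argument sorts and each result sort. The result sort may be an atom sort.

$P,Q,R$ range over finite sets of active atoms. The **permission set** of $P$ is $\mathbb A^<\cup P$.

**Definition 2.2.** **Ground terms** are the well-sorted terms
$$s,t,e ::= a\mid \mathsf f(t_1,\dots,t_n)\mid [a]t,$$
taken up to α-equivalence, where $[a]t$ binds $a$. Write $fa(t)$ for the free atoms of $t$, and $\pi\cdot t$ for the action of a finite sort-preserving permutation of atoms.

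A **raw term** is a syntax tree, not taken up to α-equivalence, whose binders are all inert. Every ground term has a raw representative.

A **frame** $C$ is a raw term with holes and without active atoms. Call $t$ **built from** a set $E$ when $t=C[e_1,\dots,e_n]$ for some frame $C$ and some $e_i\in E$, where $n\geq0$.

We use two standard facts. If $\pi$ fixes $fa(t)$ pointwise then $\pi\cdot t=t$. If $[a]s=[b]t$ then $t=(a\ b)\cdot s$.

**Definition 2.3.** A **table** from $P$ to $Q$ is a finite set $T$ of pairs $(e,e')$ of ground terms of equal sort, with $fa(e)\subseteq P$ and $fa(e')\subseteq Q$. The left components are its **keys**.

Let $\langle T\rangle$ be the least relation on ground terms that contains $T$ and is closed under these rules:
$$
\frac{a\text{ inert}}{(a,a)}\qquad
\frac{(s_1,t_1)\ \cdots\ (s_n,t_n)}{(\mathsf f(s_1,\dots,s_n),\ \mathsf f(t_1,\dots,t_n))}\qquad
\frac{(s,t)\quad a\text{ inert}}{([a]s,\ [a]t)}
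$$
A **recoding** $\varphi:P\to Q$ is a table from $P$ to $Q$ for which $\langle T\rangle$ is an injective partial function. Write $\varphi(s)=t$ when $(s,t)\in\langle T\rangle$.

By the rules, $\varphi(C[s_1,\dots,s_n])=C[\varphi(s_1),\dots,\varphi(s_n)]$ whenever $C$ is a frame and the right-hand side is defined.

**Lemma 2.4.** *Let $\varphi:P\to Q$ be a recoding and suppose $\varphi(s)=t$.*

1. *$fa(s)\subseteq\mathbb A^<\cup P$ and $fa(t)\subseteq\mathbb A^<\cup Q$, and $s$ and $t$ have the same free inert atoms.*
2. *$\varphi(\pi\cdot s)=\pi\cdot t$ if $\pi$ moves only inert atoms.*
3. *If $s$ is not a key, then one of the following holds.*
   - *$s=t$ is an inert atom.*
   - *$s=\mathsf f(s_1,\dots,s_n)$ and $t=\mathsf f(\varphi(s_1),\dots,\varphi(s_n))$.*
   - *$s$ is an abstraction, and $t=[a]\varphi(s_1)$ whenever $s=[a]s_1$ with $a$ inert.*

   *In the last two cases the terms $\varphi(s_i)$ are defined.*

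*Proof.* See Appendix A. ∎

Part 3 gives an algorithm that decides whether $\varphi(s)$ is defined and computes it.

**Lemma 2.5.** *If $\varphi:P\to Q$ and $\psi:Q\to R$ are recodings, then so are $\varphi^{-1}:Q\to P$ and $\psi\circ\varphi:P\to R$. Their tables are computable.*

*Proof.* For the inverse, reverse each pair. For the composite, let $T$ consist of the pairs $(\varphi^{-1}(s),\psi(s))$ where both components are defined and $s$ is a key of $\varphi^{-1}$ or of $\psi$. This is a table from $P$ to $R$ by Lemma 2.4(1).

The relation $\psi\circ\varphi$ contains $T$ and is closed under the rules, so it contains $\langle T\rangle$.

Conversely, suppose $\varphi^{-1}(s)$ and $\psi(s)$ are defined. We show by induction on the size of $s$ that they are related by $\langle T\rangle$. If $s$ is a key of $\varphi^{-1}$ or of $\psi$, the pair is in $T$. Otherwise Lemma 2.4(3) applies to both recodings, and we use the inductive hypothesis and the corresponding rule. ∎

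**Lemma 2.6.** *Let $\varphi:P\to Q$ be a recoding, and let $y\notin P$ and $y'\notin Q$ be active atoms of the same sort. Adding $(y,y')$ to the table gives a recoding $\varphi^+:P\cup\{y\}\to Q\cup\{y'\}$. Moreover:*

1. *If $\varphi^+(s)=t$ then $\varphi([y]s)=[y']t$.*
2. *If $\varphi([y]s)$ is defined and $[y]s$ is not a key of $\varphi$, then $\varphi^+(s)$ is defined.*

*Proof.* See Appendix A. We use Lemma 2.4. ∎

The next lemma supplies the recodings that patterns give rise to. Say $e$ **occurs in** $e'$ when some subtree of a raw representative of $e'$ represents $e$.

**Lemma 2.7.** *Let $z_1,\dots,z_m$ be distinct active atoms. Let $e_1,\dots,e_m$ be ground terms of the corresponding sorts with $\varnothing\neq fa(e_i)\subseteq Q$, such that $e_i$ does not occur in $e_j$ for $i\neq j$.*

*Then $\{(z_i,e_i)\mid 1\le i\le m\}$ is a recoding from $\{z_1,\dots,z_m\}$ to $Q$. It maps each $s$ with $fa(s)\subseteq\mathbb A^<\cup\{z_1,\dots,z_m\}$ to the capture-avoiding substitution instance $s[\bar e/\bar z]$.*

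*Proof.* The rules of Definition 2.3 generate exactly the graph of this substitution. For injectivity, suppose $s[\bar e/\bar z]=t[\bar e/\bar z]$ and work by induction on the size of $s$.

Suppose $s=z_i$. Then $t[\bar e/\bar z]=e_i$ has a free active atom, so some $z_j$ is free in $t$, and $e_j$ occurs in $e_i$. Hence $j=i$, and comparing sizes gives $t=z_i$. The case $t=z_i$ is symmetric.

Otherwise $s$ and $t$ have the same root, where we name root binders by the same fresh inert atom. We use the inductive hypothesis. ∎

## 3 Families of terms

The occurs check will produce terms that depend on natural numbers. We represent them by a standard kind of tree transducer [3, 5]. The main results are that iterating a recoding stays within this representation (Theorem 3.5), and that equality is Presburger-definable (Theorem 3.6).

### 3.1 Machines and families

**Definition 3.1.** A **machine** reads trees over a finite ranked alphabet, from the leaves up. It has finitely many states, each with finitely many **registers**, which hold trees.

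For each symbol of arity $n$ and states $q_1,\dots,q_n$ of the subtrees, the machine specifies a state $q$. For each register of $q$ it also specifies an **update**, which is a tree whose holes name registers of the subtrees.

Some states have an **output**, which is a tree whose holes name registers of that state. Holes are filled without renaming. Thus a machine computes a partial function on trees.

**Lemma 3.2.** *The functions computed by machines are effectively closed under composition, and under forming $w\mapsto \mathsf f(h_1(w),\dots,h_n(w))$ for a symbol $\mathsf f$.*

*Proof.* See Appendix A. ∎

**Definition 3.3.** A ground term has **kind** $(P,\alpha)$ when it has sort $\alpha$ and its free atoms are in $P$.

A **family** of kind $(P,\alpha)$ in $k$ parameters is a partial function $g$ from $\mathbb N^k$ to ground terms of that kind, presented by a machine. The machine reads the word $1^{n_1}\cdots k^{n_k}$, viewed as a unary tree above a single leaf. It outputs a raw representative of $g(\bar n)$, and has no output if $g(\bar n)$ is undefined.

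A ground term of kind $(P,\alpha)$ is a constant family. We can add a parameter to a family by making its machine ignore the new letter.

**Lemma 3.4.** *Families are effectively closed under the following operations, applied pointwise:*

1. *applying a term-former, or an abstraction $[y]$ with $y$ active;*
2. *applying a recoding;*
3. *the partial maps $\mathsf f(t_1,\dots,t_n)\mapsto t_i$, and $[y]t\mapsto t$ for a given active $y$ that is not free in the values of the family.*

*Proof.* See Appendix A. We use Lemmas 2.4 and 3.2. ∎

### 3.2 Iterating a recoding

**Theorem 3.5.** *Given a recoding $\varphi:P\to P$ and a ground term $e$ with $fa(e)\subseteq P$, we can compute a machine that presents $n\mapsto\varphi^n(e)$ as a family.*

*Proof.* Call a finite set $E$ of ground terms a **certificate** when $\varphi$ is defined on $E$, and $e$ and all $\varphi(d)$ for $d\in E$ are built from $E$.

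**Claim 1: a certificate yields a machine.** For $d\in E$ write $\varphi(d)=C_d[d_1,\dots,d_l]$ with $d_i\in E$. By induction on $n$, all iterates of $\varphi$ are defined on $E$, and
$$\varphi^{n+1}(d)=\varphi^n(C_d[d_1,\dots,d_l])=C_d[\varphi^n(d_1),\dots,\varphi^n(d_l)].$$
Take one state, with a register for each $d\in E$. This register starts with $d$ and is updated by $C_d$. The output is a frame that builds $e$.

**Claim 2: if every $\varphi^n(e)$ is defined, a certificate exists.** Fix raw representatives of $e$ and of the right components of the table. Let $U$ be the finite set of ground terms that are represented by their subtrees and on which all iterates of $\varphi$ are defined.

Call $s\in U$ *returning* when $\varphi^n(s)$ is a key for some $n\geq0$, and let $n(s)$ be the least such $n$. Put
$$E=\{\varphi^j(s)\mid s\in U\text{ returning},\ 0\le j\le n(s)\}.$$
This set is finite.

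Every $s\in U$ is built from $E$, by induction on its size. If $s$ is returning then $s\in E$. Otherwise Lemma 2.4(3) applies to every iterate of $s$. So either $s$ is an inert atom, or $s$ is not an atom and all iterates of $\varphi$ are defined on its immediate subterms. Those subterms are then in $U$, and the inductive hypothesis applies.

In particular $e$ is built from $E$. Now take $d=\varphi^j(s)\in E$. If $j<n(s)$ then $\varphi(d)\in E$. If $j=n(s)$ then $\varphi(d)$ is a right component of the table with all its iterates defined, so $\varphi(d)\in U$. In both cases $\varphi(d)$ is built from $E$. This proves Claim 2.

To find the machine, run two processes in parallel. One computes $e,\varphi(e),\varphi^2(e),\dots$ until a value is undefined. The other enumerates and checks candidate certificates, together with their frames. By Claim 2 one of them stops. If the first stops, the function has a finite domain and a counting machine presents it. If the second stops, we use Claim 1. ∎

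### 3.3 Equality of families

We use Parikh's theorem in this form: from a nondeterministic finite automaton one can compute a Presburger formula that defines the set of letter-count vectors of its accepted words [7, 16]. Recall also that Presburger arithmetic is decidable.

**Theorem 3.6.** *Given families $g$ and $g'$ in $k$ parameters, we can compute a Presburger formula that defines*
$$\{\bar n\mid g(\bar n)\text{ and }g'(\bar n)\text{ are defined and equal}\}.$$

*Proof.* The domains of $g$ and $g'$ are definable by Parikh's theorem. So it suffices to define the set of pairs $(\bar n,\bar n')$ for which $g(\bar n)$ and $g'(\bar n')$ are defined and different.

The two machines mention finitely many atoms. Compare two raw terms over these atoms by descending along a common path, carrying a relation $\rho$ on atoms that is initially the identity. On passing binders $[a]$ and $[b]$, replace $\rho$ by
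$$\{(a,b)\}\cup\{(a',b')\in\rho\mid a'\neq a,\ b'\neq b\}.$$
Thus $(a,b)\in\rho$ exactly when $a$ and $b$ are bound at the same position, or are free and equal.

A *clash* is a pair of atoms outside $\rho$, or a pair of roots, not both atoms, that differ in more than the name of a binder. Two raw terms represent different ground terms exactly when some descent reaches a clash.

We build a finite automaton that guesses such a descent while running both machines backwards. Its state holds $\rho$ and a *cursor* $(q,t)$ for each machine. Here $t$ is a subtree of an output or update, and the holes of $t$ name registers of the state $q$. Each cursor starts at an arbitrary state that has an output, with $t$ that output. The moves are as follows.

- If neither cursor is at a hole, take one step of the descent, or detect a clash.
- If a cursor $(q,t)$ is at a hole, guess a state $q'$ and a letter $i$ that takes $q'$ to $q$. Read $i$, and move to $q'$ and the update for the register that the hole names.
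- If a cursor $(q,t)$ is at a hole and $q$ is the state at the leaf, we may instead declare this run finished, and move to the initial content of the register.
- After a clash, keep guessing predecessors and reading letters for each unfinished run. Accept once both runs have been finished at their leaf states.

Use disjoint copies of the letters for the two machines, and check that each copy is read in non-increasing order.

The machines are deterministic, so a backward run that ends at the leaf state is the actual run on the word read. Hence the automaton accepts a word with letter counts $(\bar n,\bar n')$ exactly when $g(\bar n)$ and $g'(\bar n')$ are defined and different. Parikh's theorem completes the proof. ∎

## 4 Unification problems

We now add unknowns. The algorithm (Definition 4.7) eliminates them one at a time, and its central step is Theorem 4.6. Theorem 4.10 describes the solutions it calculates.

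### 4.1 Expressions, problems, and solutions

**Definition 4.1.** For each $P$ and atom sort $\alpha$, fix an active atom $y_{P,\alpha}\notin P$ of sort $\alpha$. Fix **unknowns** $X,Y,Z,\dots$, each with a kind. Define **expressions** by
$$r::=g\mid X\mid \mathsf f(r_1,\dots,r_n)\mid [y]r\mid\varphi\cdot r,$$
where $g$ is a family. Kinds are assigned as follows.

- $\mathsf f(r_1,\dots,r_n)$ and its arguments share the same $P$, and their sorts are those of $\mathsf f$.
- $[y]r$ has kind $(P,[\alpha]\beta)$ when $y=y_{P,\alpha}$ and $r$ has kind $(P\cup\{y\},\beta)$.
- $\varphi\cdot r$ has kind $(Q,\alpha)$ when $\varphi:P\to Q$ and $r$ has kind $(P,\alpha)$.

So two abstractions of the same kind bind the same atom.

**Definition 4.2.** A **problem** $Pr$ consists of a finite set $\mathcal V$ of unknowns, a number $k$ of parameters, and finitely many **equalities** $r\overset?=r'$. The two sides of an equality have the same kind, and use only these unknowns and parameters.

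A **valuation** $(\theta,\bar n)$ gives each $X\in\mathcal V$ a ground term $\theta(X)$ of its kind, and gives values $\bar n\in\mathbb N^k$ to the parameters. The **value** $[\![r]\!]$ of an expression is calculated from the leaves up. It is undefined if any family or recoding is undefined where it is used.

A **solution** is a valuation under which the two sides of every equality are defined and equal.

**Definition 4.3.** A **binding** $X:=r$ for $Pr$ consists of some $X\in\mathcal V$ and an expression $r$ of the same kind, over the unknowns $\mathcal V\setminus\{X\}$ and $k+1$ parameters. A valuation **fits** the binding when $\theta(X)=[\![r]\!]$ for some value of the new parameter.

The problem $Pr[X:=r]$ has unknowns $\mathcal V\setminus\{X\}$ and $k+1$ parameters. Its equalities are those of $Pr$ with $r$ in place of $X$, together with $r\overset?=r$.

The added equality ensures that $r$ is defined. Consequently:

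> (†) The solutions of $Pr$ that fit $X:=r$ are exactly those obtained from solutions of $Pr[X:=r]$ by setting $\theta(X)=[\![r]\!]$ and forgetting the new parameter.

### 4.2 Finding bindings

**Lemma 4.4.** *Given an expression $r$ that contains an unknown, and a family $g$ of the same kind, we can compute a binding $X:=g'$ such that $[\![r]\!]=[\![g]\!]$ implies $\theta(X)=[\![g']\!]$.*

*Proof.* Follow a path from the root of $r$ to an unknown $X$, transforming $g$ along the way. At a term-former or abstraction, apply the corresponding map of Lemma 3.4(3). At a recoding $\varphi$, apply $\varphi^{-1}$. ∎

Call an expression **flat** when it has one of these forms:

- a family $g$;
- a **suspension** $\varphi\cdot X$;
- a **compound**, meaning a term-former or abstraction applied to flat expressions, at least one of which contains an unknown.

Write $id_P$ for the recoding with table $\{(a,a)\mid a\in P\}$.

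**Lemma 4.5.** *Given $r$, we can compute a flat expression $r^\circ$ with the same kind and unknowns, and a finite set $B$ of bindings, such that for every valuation:*

1. *if $r^\circ$ is defined, then $r$ is defined and has the same value;*
2. *if $r$ is defined, then $r^\circ$ is defined or the valuation fits a binding in $B$.*

*Proof.* Work from the leaves of $r$ upwards. Replace $X$ by $id_P\cdot X$, and use Lemma 3.4 to turn expressions without unknowns into families. It remains to treat $\varphi\cdot r'$ with $r'$ flat and $\varphi:P\to Q$. We do this by induction on $r'$.

- $\varphi\cdot g$ becomes a family, by Lemma 3.4.
- $\varphi\cdot(\psi\cdot X)$ becomes $(\varphi\circ\psi)\cdot X$, by Lemma 2.5.
- $\varphi\cdot\mathsf f(r_1,\dots,r_n)$ becomes $\mathsf f(\varphi\cdot r_1,\dots,\varphi\cdot r_n)$, and we continue inside.
- $\varphi\cdot[y_{P,\alpha}]r_1$ becomes $[y_{Q,\alpha}](\varphi^+\cdot r_1)$, and we continue inside.

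In the last two cases $r'$ contains an unknown. For each key $e$ of $\varphi$ with the sort of $r'$, add to $B$ the binding that Lemma 4.4 computes from $r'$ and $e$.

Part 1 holds by the rules of Definition 2.3 and Lemma 2.6(1). For part 2, if $[\![r']\!]$ is a key then the valuation fits one of the added bindings. Otherwise we use Lemmas 2.4(3) and 2.6(2). ∎

### 4.3 The occurs check

**Theorem 4.6.** *Suppose $r$ is a flat compound that contains $X$. From $\varphi\cdot X\overset?=r$ we can compute finitely many bindings such that every valuation satisfying this equality fits one of them.*

*Proof.* Let $(P,\alpha)$ be the kind of the equality. Choose a suspension $\psi\cdot X$ in $r$. Let $u$ be its position, a non-empty word of argument indices, and let $(Q,\alpha)$ be its kind. Only term-formers and abstractions lie above $u$. So $P\subseteq Q$, and the atoms abstracted above $u$ are outside $P$.

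For a prefix $v$ of $u$, write $r_v$ for the subexpression at $v$. Regard $id_P$ as a recoding from $Q$ to $P$, and put
$$\chi=\psi\circ\varphi^{-1}:P\to Q,\qquad \chi_0=id_P\circ\chi:P\to P.$$
We will show that every valuation satisfying the equality also satisfies
$$[\![r_v]\!]=(\chi_0^{-1})^n(e)\tag{1}$$
for some proper prefix $v$ of $u$, some key $e$ of $\chi$, and some $n\ge0$.

This suffices. There are finitely many choices of $v$ and $e$. For each choice with matching sorts, the right-hand side of (1) is a family in the new parameter $n$ by Theorem 3.5, and Lemma 4.4 gives a binding.

So fix such a valuation, and let $t$ be the common value of the two sides. Fix a raw representative of $t$, and write $t_p$ for the ground term represented by its subtree at position $p$. Then $fa(t_p)\subseteq\mathbb A^<\cup P$.

Write $s\sim s'$ when $s'=\pi\cdot s$ for some $\pi$ that fixes $P$ pointwise. This equivalence relation has three properties.

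- (a) If $s\sim s'$ and $fa(s')\subseteq P$, then $s=s'$.
- (b) If $\mathsf f(s_1,\dots,s_n)\sim\mathsf f(s_1',\dots,s_n')$, then $s_i\sim s_i'$ for each $i$.
- (c) If $[a]s\sim[b]s'$ and $a,b\notin P$, then $s\sim s'$.

For (c), note that $\pi\cdot[a]s=[b]s'$ gives $s'=(b\ \ \pi(a))\cdot\pi\cdot s$, and that $\pi(a)\notin P$.

**Claim 1:** $[\![r_v]\!]\sim t_v$ for every prefix $v$ of $u$.

This follows by induction on $v$ from (b) and (c). Since $[\![r_u]\!]=\psi(\theta(X))=\chi(t)$, we get $\chi(t)\sim t_u$.

**Claim 2:** Let $p$ be a position of $t$ such that $t_q$ is not a key of $\chi$ for any proper prefix $q$ of $p$. Then $\chi(t_p)$ is defined, $up$ is a position of $t$, and $\chi(t_p)\sim t_{up}$.

We use induction on $p$. Claim 1 covers the empty position. Suppose $p=qi$. By Lemma 2.4(3), $\chi(t_q)$ has the same root as $t_q$, and its $i$th component is $\chi(t_p)$. By the inductive hypothesis $\chi(t_q)\sim t_{uq}$. Now use (b) or (c), recalling that the binders of a raw term are inert.

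**Claim 3:** Some prefix $p$ of the infinite word $uuu\cdots$ is a position of $t$ with $t_p$ a key of $\chi$.

Otherwise Claim 2 shows that whenever $u^j$ is a position of $t$, so is $u^{j+1}$. This is impossible, since $t$ is finite.

Take the shortest such $p$. Write $p=u^nv$ with $v$ a proper prefix of $u$, possibly empty. Put $s_j=t_{u^jv}$ for $0\le j\le n$. Then $s_n$ is a key $e$, so $fa(s_n)\subseteq P$. By Claim 2,
$$\chi(s_j)\sim s_{j+1}\qquad(0\le j<n).$$

Suppose $fa(s_{j+1})\subseteq P$. By (a), $\chi(s_j)=s_{j+1}$, and hence $\chi_0(s_j)=s_{j+1}$. By Lemma 2.4(1), $s_j$ has no free inert atom, so $fa(s_j)\subseteq P$.

Downward induction on $j$ now gives $\chi_0^n(t_v)=e$ and $fa(t_v)\subseteq P$. By Claim 1 and (a), $[\![r_v]\!]=t_v$. This proves (1). ∎

The path $u^nv$ may pass beneath arbitrarily many binders. The downward induction shows that none of them binds an atom free in any $s_j$. This is why iterating one finite table is enough.

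### 4.4 The unification algorithm

Call a problem **reduced** when every equality has the form $g\overset?=g'$ or $\varphi\cdot X\overset?=\psi\cdot X$.

**Definition 4.7.** Process a problem $Pr$ as follows.

1. Flatten both sides of every equality by Lemma 4.5. Let $B$ collect the resulting bindings.
2. While some equality has compounds on both sides, replace it by the equalities between their components. If their roots differ, go to step 4.
3. If some equality, read in either direction, has one of the following forms, choose one and add the indicated bindings to $B$.

   | Rule | Equality | Bindings |
   |---|---|---|
   | (I1) | $g\overset?=r$, where $r$ contains an unknown | from Lemma 4.4 |
   | (I2) | $\varphi\cdot X\overset?=r$, where $X$ is not in $r$ | $X:=\varphi^{-1}\cdot r$ |
   | (I3) | $\varphi\cdot X\overset?=r$, where $r$ is a compound containing $X$ | from Theorem 4.6 |

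   Otherwise the current problem is reduced. **Emit** it, together with the list of bindings that led to this call.
4. For each binding $X:=r$ in $B$, process $Pr[X:=r]$. Here $Pr$ is the problem as it stood before step 1.

**Proposition 4.8.** *The algorithm terminates. The solutions of $Pr$ are exactly the valuations obtained from solutions of emitted problems by evaluating their lists of bindings, last to first, and forgetting the new parameters.*

*Proof.* Step 2 shrinks expressions, $B$ is finite, and each recursive call has one unknown fewer. So the algorithm terminates.

For the second statement we use induction on the number of unknowns. By (†), the recursive calls account for exactly those solutions of $Pr$ that fit a binding in $B$.

Decomposition in step 2 preserves the set of solutions. So by Lemma 4.5(1), every solution of a problem emitted by the present call solves $Pr$.

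Finally, take a solution of $Pr$ that fits no binding in $B$. By Lemma 4.5 it solves the flattened problem. Hence step 2 meets no differing roots, and the valuation solves the decomposed problem. If (I1), (I2) or (I3) had applied, it would fit one of the added bindings. So this call emits a problem that it solves. ∎

### 4.5 Examples of the algorithm

Write $X\langle e_1,\dots,e_m\rangle$ for $\varphi\cdot X$, where $\varphi$ is the recoding of Lemma 2.7. In each example the position $u$ has length one, so the prefix $v$ in (1) is empty.

**Example one.** Consider $X\langle\mathsf f(x)\rangle\overset?=\mathsf f(X\langle x\rangle)$. The table of $\chi$ is $\{(\mathsf f(x),x)\}$. By (1), both sides have value $\mathsf f^{n+1}(x)$ for some $n$. The binding is $X:=\mathsf f^n(z_1)$, and every $n$ gives a solution.

**Example two.** Let $p\geq2$ and $I\subseteq\{0,\dots,p-1\}$. Consider
$$X\langle \mathsf f(x),\mathsf f(y_1),\dots,\mathsf f(y_{p-1}),\mathsf f(y_0),\mathsf c(x,y_0,w)\rangle
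\overset?=\mathsf c\big(Y\langle x\rangle,\ Z\langle (y_i)_{i\in I}\rangle,\ X\langle x,y_0,\dots,y_{p-1},w\rangle\big).$$
Here $\chi^{-1}$ sends $x$ to $\mathsf f(x)$, each $y_i$ to $\mathsf f(y_{(i+1)\bmod p})$, and $w$ to $\mathsf c(x,y_0,w)$. Only the key $\mathsf c(x,y_0,w)$ has iterates with root $\mathsf c$. So the common value must be
$$t=\mathsf c\big(\mathsf f^n(x),\ \mathsf f^n(y_{n\bmod p}),\ (\chi^{-1})^n(w)\big).$$
The last component equals $\chi(t)$, as the equality requires. The middle component is a value of $Z\langle (y_i)_{i\in I}\rangle$ exactly when $n\bmod p\in I$. Hence the values of $Y$ in solutions are the terms $\mathsf f^n(z_1)$ with $n\bmod p\in I$.

### 4.6 The algorithm calculates a complete set of solutions

**Lemma 4.9.** *Let $X$ have kind $(P,\alpha)$. Given equalities $\varphi_j\cdot X\overset?=\psi_j\cdot X$ for $1\le j\le l$, we can compute a finite set $E_X$ of ground terms with free atoms in $P$, with this property: a ground term of kind $(P,\alpha)$ satisfies the equalities exactly when it is built from $E_X$.*

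*Proof.* Add $id_P\cdot X\overset?=id_P\cdot X$, so that there is at least one equality. Call a ground term $t$, of any sort, *good* when $\varphi_j(t)$ and $\psi_j(t)$ are defined and equal for all $j$. Let $E_X$ be the set of good keys of these recodings.

Recodings commute with frames, so terms built from $E_X$ are good.

Conversely, let $t$ be good. If $t$ is a key then $t\in E_X$. Otherwise Lemma 2.4(3) applies to all the recodings. So either $t$ is an inert atom, or $t$ is not an atom and its immediate subterms are good. We conclude by induction on size. ∎

A **replacement** $\delta$ assigns, to each of finitely many term-formers $\mathsf H$, a frame $C_{\mathsf H}$ without free atoms. The frame has the result sort of $\mathsf H$, and its holes name argument places of $\mathsf H$. Define
$$\delta(\mathsf H(t_1,\dots,t_m))=C_{\mathsf H}[\delta(t_1),\dots,\delta(t_m)],$$
renaming the binders of $C_{\mathsf H}$ to avoid capture, and let $\delta$ commute with all other constructs.

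Suppose the table of $\varphi$ does not mention these term-formers. Then $\varphi(s)=t$ implies $\varphi(\delta(s))=\delta(t)$, by induction on the rules of Definition 2.3.

**Theorem 4.10.** *Given a problem $Pr$ without parameters, we can compute finitely many pairs $(L_i,\theta_i)$, where $L_i\subseteq\mathbb N^{k_i}$ is given by a Presburger formula and $\theta_i$ assigns a family to each unknown, such that:*

1. *$\theta_i(\bar n)$ is defined and solves $Pr$ for every $\bar n\in L_i$;*
2. *every solution of $Pr$ is $\delta\circ\theta_i(\bar n)$ for some $i$, some $\bar n\in L_i$, and some replacement $\delta$ of term-formers not mentioned in $Pr$.*

*In particular, it is decidable whether $Pr$ has a solution.*

*Proof.* We form one pair for each emitted problem. Let $L_i$ be the set of parameter values that satisfy its equalities $g\overset?=g'$. This set is Presburger-definable by Theorem 3.6.

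For each unknown $X$ of the emitted problem, compute $E_X=\{e_1,\dots,e_m\}$ by Lemma 4.9, and assign to $X$ the term $\mathsf H_X(e_1,\dots,e_m)$. The term-formers $\mathsf H_X$ are distinct, and appear nowhere in the run of the algorithm.

Evaluate the list of bindings from last to first. By Lemma 3.4 this assigns a family to each eliminated unknown, and so defines $\theta_i$.

Each $\mathsf H_X(e_1,\dots,e_m)$ is built from $E_X$. So for $\bar n\in L_i$ we have a solution of the emitted problem, and Proposition 4.8 gives part 1.

For part 2, let $\theta$ solve $Pr$. By Proposition 4.8 it comes from a solution of some emitted problem, with parameters $\bar n\in L_i$. For each unknown $X$ of that problem, Lemma 4.9 gives a frame $C_X$ with $\theta(X)=C_X[e_1,\dots,e_m]$, where each $e_j$ may be used any number of times. The frame has no free atoms, because $\theta(X)$ has no free inert atoms.

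Let $\delta$ replace each $\mathsf H_X$ by $C_X$. Then $\delta\circ\theta_i(\bar n)$ and $\theta$ agree on the unknowns of the emitted problem. Moreover $\delta$ fixes the values of the families in the bindings, and commutes with their term-formers, abstractions and recodings. So the two also agree on the eliminated unknowns.

Finally, $Pr$ has a solution exactly when some $L_i$ is non-empty. ∎

## 5 Lambda-term syntax and its translation

We now translate deterministic patterns into expressions and obtain the main result, Theorem 5.5.

### 5.1 Deterministic patterns

We use simply typed λ-terms with constants, up to βη-equality. The free variables of a unification problem are its **unknowns**. As usual, the terms that a unifier substitutes may contain free variables.

A set of unifiers is **complete** when every unifier agrees, on the unknowns of the problem, with an instance of some member of the set.

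**Definition 5.1** ([21, 14])**.** An η-long β-normal term $M$ is a **deterministic higher-order pattern** when every subterm $F\,M_1\dots M_m$ of base type, with $F$ an unknown, satisfies these conditions.

- **(D1)** No $M_i$ contains an unknown.
- **(D2)** Each $M_i$ has a free occurrence of a variable that is bound in $M$.
- **(D3)** The η-normal form of each $M_i$ is not an abstraction.
- **(D4)** For $i\neq j$, the η-normal form of $M_i$ is not a subterm of that of $M_j$.

Bound variables are named apart, and application is binary, so $f\,x$ is a subterm of $f\,x\,y$.

**Definition 5.2.** Instantiate Definition 2.1 as follows. Take an atom sort $ne(\tau)$ for each simple type $\tau$. Put
$$nf(o)=ne(o)\ \text{ for a base type }o,\qquad nf(\sigma\to\tau)=[ne(\sigma)]\,nf(\tau).$$
Each constant and each free variable of type $\tau$ is a nullary term-former of sort $ne(\tau)$. For all $\sigma$ and $\tau$ there is an application term-former, with argument sorts $ne(\sigma\to\tau)$ and $nf(\sigma)$ and result sort $ne(\tau)$. All remaining term-formers are **spare**.

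Each ground term $t$ has a **reading** $|t|$ as a typed λ-term. Atoms become variables, and $[a]$ becomes $\lambda a$. A spare $\mathsf H(t_1,\dots,t_m)$ becomes $H\,|t_1|\dots|t_m|$, where $H$ is a free variable reserved for $\mathsf H$ and used for nothing else.

The ground terms of sort $nf(\tau)$ without spare term-formers are exactly the η-long β-normal terms of type $\tau$.

### 5.2 The translation, and its correctness

**Definition 5.3.** For each unknown $F:\sigma_1\to\dots\to\sigma_m\to o$, choose distinct active atoms $z_i$ of sort $ne(\sigma_i)$ and an unknown $X_F$ of kind $(\{z_1,\dots,z_m\},ne(o))$.

Translate a deterministic pattern from the root down, starting with $P=\varnothing$. At a binder of type $\sigma$, rename the bound variable to $y_{P,ne(\sigma)}$ and add it to $P$. Translate constants, bound variables and their applications to themselves.

At $F\,M_1\dots M_m$, conditions (D1) and (D3) give ground terms $e_i$ of sort $ne(\sigma_i)$, without spare term-formers, such that $|e_i|=_\eta M_i$. Translate this subterm to $X_F\langle e_1,\dots,e_m\rangle$, of kind $(P,ne(o))$.

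We check the hypotheses of Lemma 2.7. Condition (D2) gives $\varnothing\neq fa(e_i)\subseteq P$.

Suppose $e_i$ occurs in $e_j$. This occurrence is not an abstraction, and none of its free variables is bound within $e_j$. An η-step $\lambda w.N\,w\to N$ destroys only the subterms $\lambda w.N\,w$, $N\,w$ and $w$, and the occurrence is none of these. So it survives η-normalisation of $e_j$, being normalised itself along the way. Hence $i=j$ by (D4).

For a valuation $\theta$, let $|\theta|$ be the substitution $F:=\lambda z_1\dots z_m.|\theta(X_F)|$.

**Proposition 5.4.** *If $\theta$ solves the translation of a unification problem between deterministic patterns, then $|\theta|$ is a unifier. Every unifier has this form, up to βη-equality, on the unknowns of the problem.*

*Proof.* By Lemma 2.7, the value of $X_F\langle\bar e\rangle$ is $\theta(X_F)[\bar e/\bar z]$. Its reading is βη-equal to $(F\,M_1\dots M_m)|\theta|$. By induction, if $M$ translates to $r$, then $[\![r]\!]$ is defined and its reading is βη-equal to $M|\theta|$. This proves the first statement.

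Conversely, put the terms of a unifier in η-long β-normal form. The unifier is then $|\theta|$ for some $\theta$ without spare term-formers. Each $[\![r]\!]$ has a sort $nf(\tau)$ and no spare term-formers, so it is the η-long β-normal form of $M|\theta|$. These normal forms are unique, so $\theta$ is a solution. ∎

**Theorem 5.5.** *Unifiability of finite sets of equations between deterministic higher-order patterns is decidable.*

*Moreover, one can compute finitely many Presburger sets $L_i$ and assignments of families $\theta_i$ such that the substitutions $|\theta_i(\bar n)|$, for $\bar n\in L_i$, form a complete set of unifiers.*

*Proof.* Apply Theorem 4.10 to the translation, choosing the term-formers $\mathsf H_X$ spare, and use Proposition 5.4. Under the reading, replacing $\mathsf H$ by a frame $C$ is the substitution $H:=\lambda w_1\dots w_m.|C|[w_1,\dots,w_m]$, up to βη-equality. So Theorem 4.10(2) gives completeness. ∎

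**Corollary 5.6.** *The problem is NP-hard, already at second order.*

*Proof.* We reduce from 3-SAT, using the coding by residues of Stockmeyer and Meyer [19]. Let a number $n$ make the $i$th variable true when the $i$th prime divides $n$. Every assignment arises in this way.

A clause holds exactly when $n\bmod p\in I$, where $p$ is the product of its at most three primes and $I$ is a suitable set of residues. The number $p$ is polynomial in the size of the formula.

For each clause take the equation of Example two, with its atoms bound by λ, and let these equations share only the unknown $Y$. They are equations between deterministic patterns, and the calculation in the example is unchanged when $\mathsf f$ and $\mathsf c$ are curried constants. They have a common unifier exactly when some $n$ satisfies every clause. ∎

## 6 Necessity of the four conditions

We show that Theorem 5.5 depends on every condition of Definition 5.1. The first reduction adapts the shifted-list technique of Goldfarb [8] and of Levy and Veanes [10]. The other three are derived from it.

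**Theorem 6.1.** *If any one of (D1)–(D4) is deleted from Definition 5.1, unifiability becomes undecidable.*

*Proof.* **Deleting (D4).** Post's correspondence problem asks, given pairs of words $(u_i,v_i)$ for $1\le i\le m$, whether some non-empty sequence of indices gives equal concatenations. It is undecidable [17].

Treat each letter $a$ as a unary constant, so that a word $u$ gives a term $u(x)$. Take further constants $c$ and $d$, of arities three and two. The variables $x,w,z_0,z_i,z_i',S,A_i,B_i$ have base type, and are bound by a prefix $\lambda\bar x$ that we omit.

Consider the tree grammar with nonterminals $S,A_i,B_i$ and productions
$$S\to c(A_i,B_i,S)\mid c(A_i,B_i,z_0),\qquad A_i\to a(A_i)\mid z_i,\qquad B_i\to a(B_i)\mid z_i'$$
for all indices $i$ and letters $a$. The terms without nonterminals derivable from $S$ are
$$c\big(U_1(z_{i_1}),V_1(z'_{i_1}),\ \cdots\ c(U_n(z_{i_n}),V_n(z'_{i_n}),z_0)\cdots\big),\tag{2}$$
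where $n\geq1$ and the $U_j$ and $V_j$ are words.

Let $(l_1,r_1),\dots,(l_p,r_p)$ list the productions, together with a pair $(y,y)$ for each variable $y$ of the grammar.

*Claim.* Let $T$ be a normal term not containing $w$. Then some value of $K$ satisfies
$$K(r_1,\dots,r_p,d(S,w))=d(T,K(l_1,\dots,l_p,w))\tag{3}$$
if and only if $S\to^*T$.

Write $K=\lambda y_1\dots y_p\,y.k$ in normal form. For 'only if' we use induction on $k$. No $r_j$ has head $d$, so either $k=y$ or $k=d(k_1,k_2)$.

If $k=y$ then $T=S$. If $k=d(k_1,k_2)$, then $y$ is not in $k_1$, because $w$ is not in $T$. So $T=k_1[\bar r/\bar y]$, and $k_2$ satisfies (3) with $k_1[\bar l/\bar y]$ in place of $T$. Hence $S\to^*k_1[\bar l/\bar y]\to^*T$.

For 'if', take a derivation $S=T_0\to\dots\to T_n=T$. Using the pairs $(y,y)$ at the unchanged leaves, write $T_{j-1}=k_j[\bar l/\bar y]$ and $T_j=k_j[\bar r/\bar y]$, where the variables of $k_j$ are among $y_1,\dots,y_p$. Then $k=d(k_n,\cdots d(k_1,y)\cdots)$ satisfies (3). This proves the claim.

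Our problem has two equations. The first is (3) with $L(z_1,\dots,z_m,z_1',\dots,z_m',z_0)$ in place of $T$. By the claim, it says that the body of $L$ has the form (2). The second is
$$L\big(u_1(x),\dots,u_m(x),v_1(x),\dots,v_m(x),c(x,x,w)\big)\overset?=c\big(G(x),G(x),L(x,\dots,x,w)\big).$$
For a body of the form (2), this says three things:

- $U_n$ and $V_n$ are empty;
- $U_j=U_{j+1}u_{i_{j+1}}$ and $V_j=V_{j+1}v_{i_{j+1}}$ for $j<n$;
- $U_1u_{i_1}(x)=G(x)=V_1v_{i_1}(x)$.

So a unifier exists exactly when $u_{i_n}\cdots u_{i_1}=v_{i_n}\cdots v_{i_1}$ for some non-empty sequence of indices. Both equations satisfy (D1)–(D3).

In the remaining cases we transform these problems. Note that all their arguments $t_i$ are first-order terms over $\bar x$.

**Deleting (D1).** Replace each argument $t_i$ by $G'\bar x$, for a new unknown $G'$ each time, and add the equation $\lambda\bar x.G'\bar x\overset?=\lambda\bar x.t_i$. This preserves unifiability, and (D2)–(D4) hold.

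**Deleting (D3).** Choose distinct types $\tau_1,\tau_2,\dots$ and new variables $k_i:\tau_i$. Replace each $F\,t_1\dots t_m$ by $F'(\lambda k_1.t_1)\dots(\lambda k_m.t_m)$, with one new unknown $F'$ for each $F$. Then (D1), (D2) and (D4) hold.

Each of the two problems is an instance of the other, by
$$F:=\lambda\bar y.F'(\lambda k_1.y_1)\dots(\lambda k_m.y_m)\quad\text{and}\quad F':=\lambda\bar y.F(y_1c_1)\dots(y_mc_m),$$
where the $c_i:\tau_i$ are new free variables. So unifiability is preserved.

**Deleting (D2).** Replace each occurrence $F\,t_1\dots t_m$ by $G'\bar x$, for a new unknown $G'$. Take two disjoint tuples $\bar a$ and $\bar b$ of distinct constants, each as long as $\bar x$.

For each $\bar c\in\{\bar a,\bar b\}$, put $F_0=F$, take new unknowns $F_1,\dots,F_m$, and add the equations $G'\bar c\overset?=F_m$ and
$$\lambda y_{i+1}\dots y_m.F_i\,y_{i+1}\dots y_m\overset?=\lambda y_{i+1}\dots y_m.F_{i-1}\,(t_i[\bar c/\bar x])\,y_{i+1}\dots y_m\qquad(1\le i\le m).$$
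Conditions (D1), (D3) and (D4) hold.

The added equations say exactly that $G'\bar x$ and $F\,t_1\dots t_m$ become equal under both $[\bar a/\bar x]$ and $[\bar b/\bar x]$. Two normal terms with this property are equal. Indeed they have the same shape, and at a leaf where they differed, one would carry some $x_j$ and the other would have to carry both $a_j$ and $b_j$. So unifiability is preserved. ∎

## 7 Conclusions

Unification of deterministic higher-order patterns is decidable, and its infinite sets of unifiers have finite descriptions.

Most of the algorithm follows permissive nominal unification, with recodings in place of permutations. The new step is the occurs check. It introduces a numerical parameter, and only Presburger conditions on these parameters remain to be solved.

### 7.1 Related work

**Permissive nominal terms.** Nominal unification is due to Urban, Pitts and Gabbay [20]. Levy and Villaret [11] and Dowek, Gabbay and Mulligan [2] relate it to Miller patterns. From [2] we take the two halves of the atoms, the permission sets, and the reading of an applied unknown as a suspension. Here the value of an unknown has its free atoms in a finite set $P$, and it is the subterms of that value that range over the permission set $\mathbb A^<\cup P$. Compound arguments are not considered in [2].

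**Deterministic patterns.** The closest work is that of Niederhauser and Middeldorp [14], who show in particular that equations between two applied unknowns have most general solutions. Lemmas 2.5 and 4.9 are our counterparts of that fact. Libal and Miller [12] decide the subclass with the global restriction. Our algorithm differs from the procedure of [14], and makes no claim about its termination.

**Parametrised solutions.** Numerical exponents have long been used to describe infinitely many terms or unifiers. Examples are Farmer's work on monadic second-order unification [4], Comon's terms with integer exponents [1], and the primal grammars of Hermann and Galbavý [9]. Theorem 3.6 belongs to this tradition, with binders added.

Our machines are deterministic multi bottom-up tree transducers [5], which correspond to Engelfriet's deterministic top-down transducers with regular look-ahead [3]. Lemma 3.2 is known for them. The returning terms in Theorem 3.5 adapt the familiar method of summarising the excursions of a pushdown automaton.

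**Other decidable fragments.** Bounded higher-order unification [18] limits the number of occurrences of bound variables in a solution. In one context unification [6], the unknown uses its argument exactly once. No such limit holds here, as the binary trees in Section 1.1 show.

### 7.2 Future work

We have proved no upper bound on complexity. The proof of Theorem 3.5 finds its certificate by enumeration, and bounding the size of that certificate is the natural first step.

It would also be useful to decide whether a given problem has a finite complete set of unifiers, and to apply families to the critical pairs of the rewrite systems in [15].

## Appendix A. Supplementary proofs

**Proof of Lemma 2.4.** Parts 1 and 2 hold for the relation generated by any table, by induction on derivations. In the base case, the entries of a table have no free inert atoms, so permutations of inert atoms fix them.

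For part 3, the derivation of $(s,t)$ must end with one of the three rules. The first two give the first two cases. Suppose it ends with $([b]s',[b]t')$, where $\varphi(s')=t'$, and suppose $s=[a]s_1$ with $a$ inert. Then $s_1=(a\ b)\cdot s'$, so $\varphi(s_1)$ is defined by part 2. The abstraction rule gives $\varphi([a]s_1)=[a]\varphi(s_1)$. ∎

**Proof of Lemma 2.6.** Let $T$ be the table of $\varphi$, and let $T^+=T\cup\{(y,y')\}$. Let $c$ be an inert atom of the sort of $y$ that is free in neither $s$ nor $t$. Then
$$(s,t)\in\langle T^+\rangle\quad\text{if and only if}\quad\big((c\ y)\cdot s,\ (c\ y')\cdot t\big)\in\langle T\rangle.$$
Both directions are by induction on the size of $s$, with cases on the last rule.

- The swappings fix the pairs of $T$, since $y\notin P$ and $y'\notin Q$.
- The pair $(y,y')$ corresponds to $(c,c)$.
- Other inert atoms, and term-formers, commute with the swappings.
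- Both relations are invariant under permutations of inert atoms. So the abstraction rule may be taken to use an atom other than $c$, and it then commutes with the swappings too.

A suitable $c$ exists for any finite set of terms. Hence $\langle T^+\rangle$ is an injective partial function, because $\langle T\rangle$ is.

Finally, $[y]s=[c]\big((c\ y)\cdot s\big)$ and $[y']t=[c]\big((c\ y')\cdot t\big)$. Part 1 follows by the abstraction rule.

For part 2, Lemma 2.4(3) shows that $t'=\varphi((c\ y)\cdot s)$ is defined. By Lemma 2.4(1), $y'$ is not free in $t'$. So $c$ is not free in $t=(c\ y')\cdot t'$, and the displayed equivalence gives $\varphi^+(s)=t$. ∎

**Proof of Lemma 3.2.** For $\mathsf f(h_1(w),\dots,h_n(w))$, run the machines side by side and combine their outputs.

For composition, let the first machine feed the second. A state of the new machine records the state of the first machine and, for each of its registers, the state that the second machine reaches on the content of that register. The new registers hold the corresponding registers of the second machine.

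An update or output of the first machine is a fixed tree with holes. Run the second machine over it, starting from the recorded states and registers at the holes. This gives the new state, updates and output. ∎

**Proof of Lemma 3.4.**

*Part 1.* For term-formers, use Lemma 3.2. For $[y]g$, choose an inert atom $c$ of the sort of $y$ that the machine of $g$ does not mention. Replace $y$ by $c$ throughout the machine, and put $[c]$ on top of each output.

For the other parts, by Lemma 3.2 it suffices to give a machine that performs the operation on raw terms over a given finite alphabet.

*Part 2.* Let $N$ bound the sizes of the keys of $\varphi$. The state on a raw term $t$ records $t$ itself if its size is at most $N$, and otherwise records that it is larger. The state also records whether $\varphi(t)$ is defined. If it is, one register holds a raw representative of $\varphi(t)$.

The root of $t$ and the states of its subtrees determine whether $t$ represents a key. If so, load a fixed raw representative of the corresponding right component. If not, use Lemma 2.4(3) and the rules of Definition 2.3. The value is undefined at an active atom. At any other root it is defined exactly when it is defined on all immediate subtrees, and it is then the root symbol applied to their registers. This is correct at binders because they are inert.

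*Part 3.* The state records the root of $t$, and registers hold $t$ and its immediate subtrees. This gives the maps $\mathsf f(t_1,\dots,t_n)\mapsto t_i$.

For $[y]t\mapsto t$, keep also a register for each inert atom $c$ of the alphabet that has the sort of $y$. It holds the current term with the free occurrences of $c$ replaced by $y$. It receives $y$ at the leaf $c$, receives the unmodified term at a binder $[c]$, and is updated componentwise elsewhere. At a binder $[c]$, save the body's register for $c$ as the output. ∎
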